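\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The problem of primitive potentials and\\ phase selection for Weyl solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multisoliton potential is recovered from its eigenvalues and norming constants by solving a linear system. Letting two families of solitons condense on an interval, Dyachenko, Zakharov and Zakharov obtained a singular integral equation with two positive dressing functions. They called the resulting bounded potentials primitive, and proposed them as a description of potentials that have a finite gap spectrum without being quasi-periodic. D.~Zakharov and V.~Zakharov later conjectured that this construction, supplemented by a reflection coefficient, is exhaustive. We determine its range for any finite number of bands. A potential with such a spectrum is primitive, with positive measurable dressing functions, if and only if it is reflectionless on the positive half-axis and almost every point of the negative bands has multiplicity two. The second condition cannot be dropped, even for purely absolutely continuous spectrum, so the conjecture is false as stated. When the reflection coefficient on the bands stays away from one, we also prove that the dressing functions determine the potential. The main tool is a selection theorem for phases that are prescribed only modulo $\pi/2$.
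\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $H=-d^2/dx^2+u$ act in $L^2(\R)$, where the potential $u$ is real, continuous and bounded. We write the energy as $-\kappa^2$. For non-real $\kappa^2$, let $y(\cdot,\kappa)$ be the Weyl solution that is square integrable at $-\infty$ if $\Re\kappa>0$, and at $+\infty$ if $\Re\kappa<0$. Put
$$
M(\kappa)=y'(0,\kappa)/y(0,\kappa).
$$
We call $u$ \emph{reflectionless} if the two halves of $M$ continue each other analytically through $i\R\setminus\{0\}$. This condition concerns positive energies only.

\medskip\noindent
\textit{(1) Marchenko--Lundina Theorem} \cite{Lun,Mar}, see also \cite{HMR}. Let $\mu>0$. The reflectionless potentials with spectrum in $[-\mu^2,\infty)$ form a compact set for locally uniform convergence. It is the closure of the multisoliton potentials that it contains. The formula
\begin{equation}\label{mar}
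M(\kappa)=\kappa+\int\frac{d\sigma(q)}{q-\kappa}
\end{equation}
gives a bijection between this set and the positive measures $\sigma$ on $[-\mu,\mu]$ with $\int(\mu^2-q^2)^{-1}d\sigma(q)\le1$.

The measure $\sigma$ depends on the base point $x=0$ in a nonlinear way. In the next construction, as for solitons, $x$ enters only through exponential factors.

\medskip\noindent
\textit{(2) Dyachenko--Zakharov--Zakharov construction} \cite{DZZ1,DZZ2}. Let $K\subset(0,\infty)$ be a finite union of non-degenerate compact intervals, and
$$
\mu=\max K,\qquad \Sigma=K\cup(-K),\qquad E=\{-q^2:q\in K\}\cup[0,\infty).
$$
Given \emph{dressing functions} $R_1,R_2\ge0$ on $K$, set $r(q)=R_1(q)$ and $r(-q)=-R_2(q)$. Consider the equation
\begin{equation}\label{dzz}
\phi(x,q)=r(q)e^{-2qx}\Big(1-\frac1\pi\,\pv\!\int_\Sigma\frac{\phi(x,t)}{q+t}\,dt\Big),\qquad q\in\Sigma,
\end{equation}
and define
\begin{equation}\label{psi}
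\psi(x,\kappa)=e^{\kappa x}\chi(x,\kappa),\qquad
\chi(x,\kappa)=1+\frac1\pi\int_\Sigma\frac{\phi(x,q)}{\kappa-q}\,dq .
\end{equation}
In \cite{DZZ1,DZZ2} the set $K$ is an interval and $R_1,R_2$ are positive and H\"older continuous. Then $\psi$ solves the Schr\"odinger equation with $u=\frac2\pi\partial_x\int\phi\,dq$. We have rotated the spectral parameter by a right angle. Normalizations of $R_j$ in the literature differ by constant factors.

\begin{definition}\label{defprim}
A potential $u$ is \emph{primitive}, with measurable dressing functions $R_1,R_2:K\to[0,\infty)$, if for every $x$ there is a real solution $\phi(x,\cdot)\in L^1(\Sigma)$ of \eqref{dzz} such that
$\psi''=(u+\kappa^2)\psi$ for all $\kappa\in\C\setminus\Sigma$. We call $\phi$ the \emph{density}.
\end{definition}

\noindent
\textit{(3) Nabelek Theorem} \cite{Nab}. Every finite gap potential is primitive, up to an additive constant. The case $R_1=R_2=1$ was treated earlier in \cite{NZZ}.

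\medskip
The case $R_2=0$ is the soliton gas analyzed in \cite{GGJM}. Potentials with infinitely many solitons, under summability conditions, were studied in \cite{GKZ,HMM}.

The paper \cite{DZZ1} poses the problem of describing the bounded potentials that share their spectrum with a finite gap potential. It argues that two positive functions on the band describe a generic reflectionless one. In \cite{ZZ} a reflection coefficient on the positive half-axis is added to the data. It is conjectured there that, for $K=[k_1,k_2]$, one then obtains \emph{all} bounded potentials with spectrum $E$ that are doubly degenerate on the positive half-axis. For reflectionless potentials the additional parameter is absent, and the conjecture says that each of them is primitive.

To our knowledge, the finite gap potentials are the only class, given in spectral terms, that was known to be primitive with positive dressing functions. We find the whole class.

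For $q\in K$ let
\begin{equation}\label{rho}
\rho(q)=\left|\frac{M(q+i0)-M(-q+i0)}{M(q+i0)-\overline{M(-q+i0)}}\right| .
\end{equation}
This is the modulus of the reflection coefficient at the energy $-q^2$, see \cite{Rem}. We have $\rho(q)<1$ exactly when both $\Im M(\pm q+i0)$ are positive. Thus $\{\rho<1\}$ is the set on which the absolutely continuous (a.c.) spectrum has multiplicity two.

\begin{theorem}\label{main}
Let $u$ be a potential with spectrum in $E$. The following are equivalent:
\begin{itemize}
\item[\rm(sp)] $u$ is reflectionless and $\rho<1$ a.e.\ on $K$.
\item[\rm(dr)] $u$ is primitive with dressing functions that are positive a.e.
\end{itemize}
In this case
\begin{equation}\label{rhoR}
\rho=\frac{|1-R_1R_2|}{1+R_1R_2}\quad\text{a.e.\ on }K.
\end{equation}
Moreover, for each $p<2$ the dressing functions can be chosen so that $\phi(x,\cdot)\in L^p(\Sigma)$ for all $x$.
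\end{theorem}

\begin{remark}
Condition (sp) imposes no regularity on the spectral density, and no restriction on the singular spectrum inside the bands. By \eqref{rhoR}, such a potential is reflectionless on the negative bands too, that is, finite gap, exactly when $R_1R_2=1$ a.e.
\end{remark}

When $\rho$ stays away from $1$, the direct problem is uniquely solvable as well. Let $\cD$ be the set of pairs $(R_1,R_2)$ such that $R_1R_2$ is bounded above and away from zero, and $R_1,R_2\in L^s(K)$ for all $s<1$.

\begin{theorem}\label{wp}
Let $(R_1,R_2)\in\cD$. For every $x$, equation \eqref{dzz} has exactly one real integrable solution with $\int_\Sigma\phi^2/|r|\,dq<\infty$. These solutions define a primitive potential. The potentials obtained in this way are exactly the reflectionless potentials with spectrum $E$ and $\operatorname{ess\,sup}_K\rho<1$.
\end{theorem}

The last theorem disproves the conjecture of \cite{ZZ}. It also shows that $p=2$ is impossible in Theorem \ref{main}, and that uniqueness does not extend to the whole class (sp).

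\begin{theorem}\label{ex}
Let $K=[k_1,k_2]$.
\begin{itemize}
\item[\rm(i)] There is a reflectionless potential with purely a.c.\ spectrum $E$ that is not primitive for any measurable $R_1,R_2\ge0$.
\item[\rm(ii)] There is a potential with spectrum $E$ satisfying {\rm(sp)} that has no representation with densities in $L^2$. It shares a pair of positive dressing functions with a different potential.
\end{itemize}
\end{theorem}

\begin{remark}
We do not characterize the primitive potentials for which $R_1R_2$ vanishes on a set of positive measure. Nor do we study the construction of \cite{ZZ} with a non-zero reflection coefficient on the positive half-axis.
\end{remark}

\subsection{Ideas of the method and the plan of the paper}

By the Plemelj formulas, \eqref{dzz} says that for a.e.\ $q\in K$
\begin{equation}\label{jump}
\psi(x,q+i0)=a_1-iR_1a_2,\qquad \psi(x,-q+i0)=a_2+iR_2a_1,
\end{equation}
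with real $a_j=a_j(x,q)$. The function $\psi$ turns out to be a Weyl solution. So the problem is to normalize the Weyl solutions in such a way that \eqref{jump} and \eqref{psi} hold. Write $[f,h]=f'h-fh'$.

Our \textit{first observation} is that \eqref{jump} is a condition on one phase.

\begin{lemma}\label{phase}
Let $y_1,y_2$ be complex solutions of one real Schr\"odinger equation, with $[y_1,\bar y_2]>0$ and $\Im(y_j'\bar y_j)>0$. If $[y_1,y_2]$ is real, then
$$
\Im y_1=-R_1\Re y_2,\qquad \Im y_2=R_2\Re y_1
$$
for some numbers $R_1,R_2>0$.
\end{lemma}

\begin{proof}
Let $y_j=a_j+ib_j$. The imaginary parts of $[y_1,\bar y_2]$ and $[y_1,y_2]$ are $[b_1,a_2]\mp[a_1,b_2]$. Hence $[b_1,a_2]=[a_1,b_2]=0$. Since $[b_j,a_j]=\Im(y_j'\bar y_j)>0$, we have $a_j\ne0$. Thus $b_1=-R_1a_2$ and $b_2=R_2a_1$ with real $R_j$. Now $R_j[a_1,a_2]=[b_j,a_j]>0$, so $R_1R_2>0$. Finally $(1+R_1R_2)[a_1,a_2]=[y_1,\bar y_2]>0$, which fixes the signs.
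\end{proof}

Multiplying both solutions by $e^{-i\beta}$ multiplies $[y_1,y_2]$ by $e^{-2i\beta}$. So the phase $\beta(q)$ is prescribed modulo $\pi/2$, and it may be a very irregular function. Analyticity then forces the moduli $e^{\pm\tilde\beta}$, where
$$
\tilde\beta(q)=\frac1\pi\,\pv\!\int\frac{\beta(t)}{q-t}\,dt .
$$
What remains is to obtain the Cauchy representation \eqref{psi}, and this is a question of integrability.

Our \textit{second observation} is that every reflectionless potential with spectrum in $E$ has a balanced normalization of its Weyl solutions, with boundary values in $L^p$ for all $p<2$. The obvious choice $|\beta|\le\pi/4$ puts $e^{|\tilde\beta|}$ in the same classes. H\"older's inequality then gives only exponents below $1$, which is not enough.

Our \textit{third observation} is that the freedom modulo $\pi/2$ removes this loss. If $\beta$ alternates rapidly between two allowed values and has mean zero, the two factors behave as if they were independent.

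The paper is organized as follows.

Section 2. We collect facts on Cauchy integrals and on $M$, and show that $\psi$ is always a Weyl solution.

Section 3. We solve the direct problem for bounded dressing functions.

Section 4. We construct the balanced normalization.

Section 5. We prove the selection theorem stated below.

Sections 6 and 7. We prove Theorem \ref{main}, and then Theorems \ref{wp} and \ref{ex}.

\subsection{Phase selection in solving the problem}

The third observation has the following precise form. Here $\equiv$ means congruence modulo $\pi/2$.

\begin{theorem}\label{select}
Let $1<p<p_1<2$ and let $v\ge0$ be a compactly supported function in $L^{p_1}(\R)$. For every real measurable $\beta_0$ on $K$ there is a real $\beta\in L^2(\R)$, supported on $K$, such that
$$
\beta\equiv\beta_0\ \text{a.e.\ on }K,\qquad v\,e^{|\tilde\beta|}\in L^p(\R).
$$
\end{theorem}

The proof is by successive corrections on smaller and smaller sets. This general scheme is familiar from Aleksandrov's construction of inner functions \cite{Ale}.

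\section{Cauchy integrals and Weyl functions}

\subsection{Hardy classes}

For a function holomorphic in $\C_+$ we write $f\in H^s_{\rm loc}$ if
$$
\sup_{0<y<1}\int_{-L}^L|f(t+iy)|^s\,dt<\infty\quad\text{for all }L .
$$
We use the following classical facts \cite[Chapters II, III]{Gar}.
\begin{itemize}
\item (Kolmogorov) Cauchy integrals of finite measures belong to $H^s_{\rm loc}$ for $s<1$. If $b\in L^1$, then $|\{|\tilde b|>\lambda\}|=o(1/\lambda)$ as $\lambda\to\infty$.
\item (Smirnov) A function of the Smirnov class with $L^s$ boundary values on an open interval is locally of class $H^s$ there.
\item (Zygmund) Let $b$ be supported on a fixed bounded set, and let all its values, including $0$, lie in an interval of length $\ell$. Then $e^{|\tilde b|}\in L^t_{\rm loc}$ for $t<\pi/\ell$, with bounds independent of $b$.
\end{itemize}
We also need the local form of the last statement. Let $f$ be holomorphic and zero-free in $\C_+$, with bounded argument. Then $f\in H^s_{\rm loc}$ for small $s$. If the boundary values of $\arg f$ lie in an interval of length $\ell$ near $q_0$, then $|f|^{\pm1}\in L^t$ near $q_0$ for $t<\pi/\ell$.

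Call $f$ \emph{admissible} if it is holomorphic in $\bar\C\setminus\Sigma$, satisfies $f(\bar\kappa)=\overline{f(\kappa)}$, and belongs to $H^s_{\rm loc}$ for some $s>0$. Admissible functions form a real algebra, invariant under $\kappa\mapsto-\kappa$.

\begin{lemma}\label{cauchy}
If $f$ is admissible and $f(\cdot+i0)\in L^1(\Sigma)$, then
$$
f(\kappa)=f(\infty)+\frac1\pi\int_\Sigma\frac{\Im f(t+i0)}{t-\kappa}\,dt .
$$
\end{lemma}

\begin{proof}
Let $f_0$ be the difference of the two sides. In the interior of $\Sigma$ the function $f$ is locally of class $H^1$. Hence $\Im f_0(\cdot+iy)\to0$ locally in $L^1$, and $f_0$ extends holomorphically by reflection.

The endpoints of $\Sigma$ are now isolated singularities. Near them $|f_0|\le C|\Im\kappa|^{-N}$, so they are at worst poles. A pole would give $|\{t\in\Sigma:|f_0(t)|>\lambda\}|\ge c/\lambda$, whereas this measure is $o(1/\lambda)$ by Kolmogorov's theorem. Thus $f_0$ is entire and vanishes at infinity.
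\end{proof}

\subsection{The class $\cB(K)$}

Let $\cB(K)$ be the set of reflectionless potentials with spectrum in $E$. It is translation invariant. It is also compact, by the Marchenko--Lundina Theorem and strong resolvent convergence. For $u\in\cB(K)$ put
$$
D(\kappa)=M(\kappa)-M(-\kappa),\qquad g(\kappa)=\frac{2\kappa}{D(\kappa)} .
$$
The corresponding functions for $u(x+\cdot)$ are denoted by $M_x$ and $g_x$. For $\Re\kappa>0$, the diagonal Green function at $x$ equals $g_x(\kappa)/(2\kappa)$.

By \eqref{mar},
\begin{equation}\label{invg}
\frac1{g(\kappa)}=1+\int\frac{d\sigma(q)}{q^2-\kappa^2}.
\end{equation}
This is a Herglotz function of $\kappa^2$, positive for $\kappa^2<0$ and for $\kappa^2>\mu^2$. Therefore, as in \cite{GS},
\begin{equation}\label{xi}
g(\kappa)=\exp\int_0^\mu\xi(q)\frac{2q\,dq}{\kappa^2-q^2},\qquad
\pi\xi(q)=\arg D(q+i0)\in[0,\pi].
\end{equation}

Let $(k,k')$ be a \emph{gap}, that is, a component of $(0,\mu)\setminus K$. There $M(\pm\kappa)$ are meromorphic. Since $H$ has no eigenvalue outside $E$, these two functions have no common pole in the gap, and $D$ has no zero in it. Also $D$ increases between its poles. Consequently
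\begin{equation}\label{gap}
\xi=\one_{(d,k')}\ \text{on }(k,k')\quad\text{for some }d\in[k,k'] .
\end{equation}
If $k<d<k'$, exactly one of the points $\pm d$ is a pole of $M$. There are no other poles in $\pm(k,k')$. In the first gap, where $k=0$, we have $d=0$ exactly when $M$ has a pole at the origin.

Put $\alpha(q)=\arg(M(q+i0)+i)\in(0,\pi)$.

\begin{lemma}\label{angle}
For a.e.\ $q>0$ we have $-\pi\le\alpha(q)-\alpha(-q)-\pi\xi(q)\le0$.
\end{lemma}

\begin{proof}
For $\kappa\in\C_+$ let $A=M(\kappa)+i$ and $B=-M(-\kappa)+i$. The functions $f_1=1-2i/A$ and $f_2=1-2i/B$ are less than one in modulus, and
\begin{equation}\label{AB}
\frac{AB}{D}=\frac{2i}{1-f_1f_2}=i-\frac{1+M(\kappa)M(-\kappa)}{D(\kappa)} .
\end{equation}
So $AB/D$ takes values in $\C_+$. The continuous function $\arg A+\arg B-\arg D$ tends to $\pi/2$ at $i\infty$, hence it lies in $(0,\pi)$. On the boundary $\arg B=\pi-\alpha(-q)$.
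\end{proof}

For $\Re\kappa>0$, the last fraction in \eqref{AB} is the trace of the $2\times2$ Weyl matrix of $H$.

\subsection{Primitive potentials are reflectionless}

Let $\mathsf c,\mathsf s$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. They are real entire functions of $\kappa^2$. For $\kappa$ in a bounded set, $\mathsf s(x_1,\kappa)\ne0$ if $x_1>0$ is small. Then any solution satisfies
\begin{equation}\label{two}
\psi'(0,\kappa)=\frac{\psi(x_1,\kappa)-\mathsf c(x_1,\kappa)\psi(0,\kappa)}{\mathsf s(x_1,\kappa)} .
\end{equation}

\begin{lemma}\label{weyl}
If $u$ is primitive, then $M(\kappa)=\psi'(0,\kappa)/\psi(0,\kappa)$. In particular, $u$ is reflectionless.
\end{lemma}

\begin{proof}
We follow the argument used for the Borg--Marchenko theorem in \cite{Ben}. Let $\Re\kappa$ be large, and normalize the Weyl solution by $y(0,\kappa)=1$. Then $\psi-\psi(0,\kappa)y=h(\kappa)\mathsf s$ with a holomorphic $h$.

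Fix $a>0$. At $x=-a$, both $\psi$ and $y$ are $O(e^{-a\Re\kappa})$. For large $\Re\kappa$ we have $|\mathsf s(-a,\kappa)|\ge c\,e^{a\Re\kappa}/|\kappa|$. Thus $h(\kappa)/\kappa$ is bounded in a half-plane, and on the real axis it decays faster than any exponential. So $h=0$.

The left half-plane is treated in the same way, and the identity extends by analyticity. By \eqref{two}, its right-hand side is meromorphic in $\C\setminus\Sigma$.
\end{proof}

By \eqref{two}, for a.e.\ $q\in K$ the boundary values $\psi(\cdot,\pm q+i0)$ are solutions in $x$. Relation \eqref{jump} holds at $x=0$ and $x=x_1$, hence for all $x$. Put
$$
W(\kappa)=[\psi(\cdot,\kappa),\psi(\cdot,-\kappa)],\qquad P=R_2a_1^2+R_1a_2^2 .
$$
Direct computation from \eqref{jump} gives
\begin{align}
\psi(x,q+i0)\,\psi(x,-q-i0)&=(1-R_1R_2)a_1a_2-iP,\label{prod}\\
W(q+i0)&=(1+R_1R_2)[a_1,a_2],\label{wr}\\
|\psi(0,q+i0)|^2\,\Im M(q+i0)&=R_1[a_1,a_2],\label{im1}\\
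|\psi(0,-q+i0)|^2\,\Im M(-q+i0)&=R_2[a_1,a_2].\label{im2}
\end{align}
Moreover, $W(\kappa)=\psi(0,\kappa)\psi(0,-\kappa)D(\kappa)$. By the boundary uniqueness theorem, this has finite non-zero boundary values a.e. Hence
\begin{equation}\label{nz}
[a_1,a_2]\ne0\quad\text{a.e.\ on }K .
\end{equation}

\section{The direct problem, bounded case}

The next statement covers the data considered in \cite{DZZ1,DZZ2}. Its proof is the usual dressing argument.

\begin{proposition}\label{bdd}
Let $R_1,R_2\ge0$ be bounded. Then \eqref{dzz} has a unique solution in $L^2(\Sigma)$. It defines a primitive potential $u\in\cB(K)$ with purely a.c.\ spectrum. Moreover, $g_x(\kappa)=\psi(x,\kappa)\psi(x,-\kappa)$.
\end{proposition}

\begin{proof}
Put $\nu(q)=|r(q)|^{1/2}e^{-qx}$. By \eqref{dzz}, an $L^2$ solution has the form $\phi=\nu h$ with $h\in L^2$ and
$$
(I+\mathcal A)h=\nu\sgn q,\qquad \mathcal A(q,t)=\frac{\sgn(q)\,\nu(q)\nu(t)}{\pi(q+t)} .
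$$
The operator $\mathcal A$ is bounded. Its symmetric part has the kernel $\nu(q)\nu(t)/(\pi(|q|+|t|))$ for $qt>0$, and zero for $qt<0$. So it is non-negative. Thus $I+\mathcal A$ is invertible, and $\phi$ is a smooth $L^2$-valued function of $x$.

Let $u=\frac2\pi\partial_x\int\phi\,dq$. The function $\chi''+2\kappa\chi'-u\chi$ vanishes at infinity and is the Cauchy integral of an $L^2$ density. After multiplication by $e^{\kappa x}$ it equals $\psi''-(u+\kappa^2)\psi$, which satisfies \eqref{jump}. Its density therefore solves the homogeneous equation and is zero. So $\psi$ solves the Schr\"odinger equation.

The function $W-2\kappa$ is admissible and vanishes at infinity. Its boundary values are integrable, and they are real by \eqref{wr}. By Lemma \ref{cauchy}, $W=2\kappa$. The same lemma and \eqref{prod} give
\begin{equation}\label{gP}
\chi(x,\kappa)\chi(x,-\kappa)=1+\frac2\pi\int_K\frac{q\,P(x,q)}{\kappa^2-q^2}\,dq .
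\end{equation}
Comparing the coefficients of $1/\kappa$ in $W=2\kappa$, we get $u=-\frac4\pi\int_KqP\,dq$. At $\kappa=0$ the left-hand side of \eqref{gP} is a square, so $\frac2\pi\int_Kq^{-1}P\,dq\le1$. Hence $-2\mu^2\le u\le0$.

Now Lemma \ref{weyl} applies. Since $W=2\kappa$, the diagonal Green function is \eqref{gP} divided by $2\kappa$. So for every $x$ the corresponding spectral measure is absolutely continuous and supported on $E$.
\end{proof}

\begin{remark}\label{l2}
The proofs of $W=2\kappa$ and \eqref{gP} use only that $\psi$ is a solution with densities in $L^2$. Thus every primitive potential with such densities has purely a.c.\ spectrum.
\end{remark}

\section{Balanced Weyl solutions, general case}

\begin{proposition}\label{bal}
Let $u\in\cB(K)$. There is an admissible function $\chi_0$ with $\chi_0(\infty)=1$ and the following properties. Put $Y=\chi_0\,(M+i)$.
\begin{itemize}
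\item[\rm(a)] $\chi_0M$ is holomorphic in $\C\setminus\Sigma$, and $\chi_0(\kappa)\chi_0(-\kappa)=g(\kappa)$.
\item[\rm(b)] $Y(\cdot+i0)\in L^p_{\rm loc}(\R)$ for all $p<2$.
\item[\rm(c)] The ratio $|Y(q+i0)/Y(-q+i0)|$ and its inverse belong to $L^t(K)$ for all $t<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We look for $\chi_0$ in the form
$$
\chi_0(\kappa)=\exp\frac1\pi\int_{-\mu}^{\mu}\frac{\theta(q)}{\kappa-q}\,dq
$$
with a bounded real $\theta$. Then $\arg\chi_0(q+i0)=-\theta(q)$.

First define $\theta$ off $\Sigma$. Take a gap, with $d$ as in \eqref{gap}. If $k<d<k'$ and $-d$ is a pole of $M$, put $\theta=-\pi$ on $(-k',-d)$. Otherwise put $\theta=\pi$ on $(d,k')$. At all remaining points of $\R\setminus\Sigma$ put $\theta=0$. Then
\begin{equation}\label{odd}
\theta(q)-\theta(-q)=\pi\xi(q)
\end{equation}
for a.e.\ $q>0$ outside $K$, where $\xi=0$ for $q>\mu$.

On $\R\setminus\Sigma$ the function $\theta$ jumps only at the poles of $M$, and there by $+\pi$. The function $\alpha$ decreases between these poles and also jumps by $+\pi$ at them. So $\theta-\alpha$ is continuous and monotone on each component of $\R\setminus\Sigma$. Therefore the even function
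\begin{equation}\label{even}
\eta(q)=\tfrac12\big(\theta(q)+\theta(-q)-\alpha(q)-\alpha(-q)\big)
\end{equation}
has limits at the endpoints of $\Sigma$. Extend it linearly across each band, to a continuous even function on $\R$. Now define $\theta$ on $\Sigma$ by requiring \eqref{odd} and \eqref{even} there as well.

The function $\chi_0$ is admissible and vanishes at the poles of $M$ outside $\Sigma$. Together with \eqref{odd} and \eqref{xi}, this proves (a).

The function $Y$ has bounded argument in $\C_+$, with boundary values $\alpha-\theta$. For a.e.\ $q>0$,
$$
\arg Y(\pm q+i0)=\pm\tfrac12\big(\alpha(q)-\alpha(-q)-\pi\xi(q)\big)-\eta(q).
$$
By Lemma \ref{angle} and the continuity of $\eta$, near any point of $\Sigma$ this argument lies in an interval of length $\pi/2+\varepsilon$. Here $\varepsilon>0$ is arbitrary. Zygmund's theorem gives (b) near $\Sigma$, and elsewhere $Y$ is holomorphic.

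Finally, $Y(\kappa)/\overline{Y(-\bar\kappa)}$ has bounded argument with the continuous boundary values $-2\eta$. This gives (c).
\end{proof}

\section{Proof of Theorem \ref{select}}

Fix $p_1<2$ and an integer $m\ge1$, and let $\mathbb G=\frac{\pi}{2m}\Z$. We start with one correction step.

\begin{lemma}\label{step}
There is $C_0=C_0(p_1,m)$ with the following property. Let $J_1,\dots,J_l$ be disjoint compact intervals, $U$ their union, and $V$ a neighborhood of their endpoints. Let $\gamma_1,\dots,\gamma_l\in\mathbb G$, $0\le w\in L^1(\R)$ and $\varepsilon>0$. Then there is a $\mathbb G$-valued step function $b$, supported on $U$, such that $|b|\le\pi/2$, $b\equiv\gamma_j$ on $J_j\setminus V$ a.e., and
$$
\int w\,e^{p_1|\tilde b|}\le\int w\,(1+C_0\one_U)+\varepsilon .
$$
\end{lemma}

\begin{proof}
For $s\in\{0,\frac1m,\dots,\frac{m-1}m\}$ let
$$
B_s=\tfrac\pi2\big(\one_{[0,s]}-s\one_{[0,1]}\big),\qquad
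\tilde B_s(y)=\frac12\log\Big|\frac{y}{y-s}\Big|-\frac s2\log\Big|\frac y{y-1}\Big| .
$$
On $[0,1]$ we have $B_s\equiv-\pi s/2$. The mean of $B_s$ is zero, so $\tilde B_s(y)=O(y^{-2})$ at infinity.

In a sum $\sum_{n=0}^{N-1}\tilde B_s(y-n)$, the coefficient of each logarithmic singularity is at most $1/2$ in modulus. Hence, uniformly in $N$,
\begin{equation}\label{block}
\Big|\sum_{n=0}^{N-1}\tilde B_s(y-n)\Big|\le C(m)+\frac12\log\frac1{\dist\big(y,\Z\cup(\Z+s)\big)} .
\end{equation}

Choose $s_j$ with $-\pi s_j/2\equiv\gamma_j$, and let $c_j$ be the left endpoint of $J_j$. For small $h>0$ and $\tau_j\in[0,1]$ put
$$
b_j(q)=\sum_{n=0}^{N_j-1}B_{s_j}\Big(\frac{q-c_j}h-\tau_j-n\Big),\qquad N_j=\lfloor|J_j|/h\rfloor-1 .
$$
This function is supported on $J_j$. It is congruent to $\gamma_j$ on $J_j$, except within distance $2h$ of the endpoints. So for small $h$ the sum $b=\sum b_j$ has the required values, whatever the $\tau_j$ are.

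Let $\Phi_j(q)=\int_0^1e^{p_1|\tilde b_j(q)|}\,d\tau_j$. Since $p_1<2$, estimate \eqref{block} gives $\Phi_j\le C_0$ everywhere, uniformly in $h$. For $q\notin J_j$ and small $h$ we have $|\tilde b_j(q)|\le Ch/\dist(q,J_j)$, so $\Phi_j(q)\to1$ as $h\to0$.

The average of $\int we^{p_1|\tilde b|}$ over $(\tau_1,\dots,\tau_l)$ is at most $\int w\prod_j\Phi_j$. The product is bounded by $C_0^l$. Its upper limit as $h\to0$ is at most $1+C_0\one_U$. By Fatou's lemma, a small $h$ and a suitable choice of the $\tau_j$ give the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{select}]
On $K$ write $\beta_0=\beta_1+\beta_2$, where $\beta_1$ is $\mathbb G$-valued and $0\le\beta_2<\pi/(2m)$. Extend $\beta_2$ by zero. By Zygmund's theorem, $e^{|\tilde\beta_2|}\in L^t_{\rm loc}$ for $t<2m$. Fix $m$ with $\frac1{p_1}+\frac1{2m}<\frac1p$. By H\"older's inequality, it suffices to find $\beta_*\in L^2$, supported on $K$, with
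$$
\beta_*\equiv\beta_1\ \text{on }K,\qquad v\,e^{|\tilde\beta_*|}\in L^{p_1}.
$$
Then $\beta=\beta_*+\beta_2$ has the required properties.

We construct $\mathbb G$-valued step functions $b_1,b_2,\dots$ inductively. Given the first $n\ge0$ of them, put
$$
\Gamma_n=\beta_1-\sum_{j\le n}b_j,\qquad A_n=\{q\in K:\Gamma_n(q)\not\equiv0\},
$$
$$
w_n=v^{p_1}\exp\Big(p_1\sum_{j\le n}|\tilde b_j|\Big),\qquad
\Psi_n=\int w_n\,(1+C_0\one_{A_n}).
$$
We have $\Psi_0<\infty$. Assume that $\Psi_n<\infty$.

Modulo $\pi/2$, the function $\Gamma_n$ takes finitely many values. So outside a set of arbitrarily small measure it is congruent to a step function $\sum\gamma_j\one_{J_j}$. Here the $J_j\subset K$ are disjoint compact intervals, $\gamma_j\in\mathbb G$ and $\gamma_j\not\equiv0$. Let $A'$ be the union of this exceptional set and a small neighborhood $V$ of the endpoints. We may arrange that
$$
|A'|\le2^{-n-1},\qquad (1+C_0)^2\int_{A'}w_n\le2^{-n-1}.
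$$
Outside $A'$, the set $U=\bigcup J_j$ coincides with $A_n$.

Let $b_{n+1}$ be given by Lemma \ref{step} with $w=w_n(1+C_0\one_{A'})$ and $\varepsilon=2^{-n-1}$. Then $A_{n+1}\subset A'$ up to a null set, and
$$
\Psi_{n+1}\le\int w_n(1+C_0\one_{A'})(1+C_0\one_U)+2^{-n-1}\le\Psi_n+2^{-n}.
$$

The measures of $A_n$ and of the support of $b_{n+1}$ are $O(2^{-n})$. Hence $\beta_*=\sum b_n$ converges in $L^2$. Almost every point lies in only finitely many of these sets, so $\beta_*\equiv\beta_1$ a.e.\ on $K$. Finally, $|\tilde\beta_*|\le\sum|\tilde b_n|$ a.e., and by monotone convergence
\[
\int v^{p_1}e^{p_1|\tilde\beta_*|}\le\sup_n\Psi_n<\infty.\qedhere
\]
\end{proof}

\section{Proof of the main Theorem \ref{main}}

\subsection{From dressing functions to the spectrum}

Assume (dr). By Lemma \ref{weyl}, $u$ is reflectionless. By \eqref{im1}--\eqref{nz}, both $\Im M(\pm q+i0)$ are positive for a.e.\ $q\in K$. This is (sp).

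Further, \eqref{wr}--\eqref{im2} and $W=\psi(0,\kappa)\psi(0,-\kappa)D$ give
$$
1-\rho^2=\frac{4\,\Im M(q+i0)\,\Im M(-q+i0)}{|D(q+i0)|^2}=\frac{4R_1R_2}{(1+R_1R_2)^2},
$$
which is \eqref{rhoR}.

\subsection{From the spectrum to dressing functions}\label{inv}

Assume (sp), and let $1<p<p_1<2$. With $\chi_0$ from Proposition \ref{bal}, set
$$
\psi_0(x,\kappa)=\chi_0(\kappa)\big(\mathsf c(x,\kappa)+M(\kappa)\mathsf s(x,\kappa)\big).
$$
By part (a) of that proposition, $\psi_0$ is holomorphic in $\C\setminus\Sigma$ and $[\psi_0(\cdot,\kappa),\psi_0(\cdot,-\kappa)]=2\kappa$. For $q\in K$ put
$$
\beta_0(q)=\tfrac12\arg\,[\psi_0(\cdot,q+i0),\psi_0(\cdot,-q+i0)],
$$
with $\beta_0=0$ where the Wronskian vanishes. Let
$$
v(q)=1+|Y(q+i0)|+|Y(-q+i0)|\quad\text{on }(0,\mu+1),
$$
and $v=0$ elsewhere. By part (b), $v\in L^{p_1}$. Take $\beta$ from Theorem \ref{select} and define
\begin{equation}\label{F}
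F(\kappa)=\exp\frac1\pi\int_K\beta(t)\Big(\frac1{\kappa-t}+\frac1{\kappa+t}\Big)dt,\qquad
\psi=F\psi_0 .
\end{equation}
Then $F(\kappa)F(-\kappa)=1$ and $F(\infty)=1$. For a.e.\ $q\in K$,
$$
\arg F(\pm q+i0)=-\beta(q),\qquad |F(\pm q+i0)|\asymp e^{\pm\tilde\beta(q)} .
$$
The second relation also holds in a neighborhood of $K$. Since $\beta\in L^2$, the function $F$ is outer in $\C_+$. Since $v\ge1$ near $K$, its boundary values belong to $L^p_{\rm loc}$. So $F$ is admissible.

\medskip\noindent
\textit{The jump relation.} For a.e.\ $q\in K$ consider $y_1=\psi(\cdot,q+i0)$ and $y_2=\psi(\cdot,-q+i0)$. We have $[y_1,\bar y_2]=2q>0$. By (sp), $\Im(y_j'\bar y_j)>0$. Also
$$
[y_1,y_2]=e^{-2i\beta(q)}\,[\psi_0(\cdot,q+i0),\psi_0(\cdot,-q+i0)]
$$
is real, because $\beta\equiv\beta_0$. Lemma \ref{phase} gives \eqref{jump} with positive $R_1(q),R_2(q)$ that do not depend on $x$. They are ratios of Wronskians, hence measurable.

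\medskip\noindent
\textit{The Cauchy representation.} Fix $x$ and let $\chi(x,\kappa)=e^{-\kappa x}\psi(x,\kappa)$. This function is holomorphic in $\C\setminus\Sigma$ and belongs to $H^s_{\rm loc}$ for small $s$. For $|\kappa|>\mu$,
$$
\chi(x,\kappa)=F(\kappa)\chi_0(\kappa)\exp\int_0^x\big(M_t(\kappa)-\kappa\big)\,dt .
$$
By \eqref{mar}, it is holomorphic at infinity with value $1$. Thus $\chi(x,\cdot)$ is admissible.

Since $\Im M\ge0$, we have $|\chi_0|+|\chi_0M|\le2|Y|$ on the boundary. Therefore
\begin{equation}\label{bound}
|\chi(x,\pm q+i0)|\le C_x\,|FY|(\pm q+i0)\le C_x'\,v(q)\,e^{|\tilde\beta(q)|},\qquad q\in K .
\end{equation}
The right-hand side belongs to $L^p$. By Lemma \ref{cauchy}, representation \eqref{psi} holds with
$$
\phi(x,q)=-\Im\chi(x,q+i0)\in L^p(\Sigma).
$$
Together with \eqref{jump}, this is equation \eqref{dzz}. The theorem is proved. \qed

\section{Proofs of Theorems \ref{wp} and \ref{ex}}

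\subsection{Reflection bounded away from one}

We first show that an angle condition on $g$ improves its integrability.

\begin{lemma}\label{higher}
Let $u\in\cB(K)$ and $|\Re g(q+i0)|\le\Lambda\,|\Im g(q+i0)|$ a.e.\ on $K$. Then $\|g(\cdot+i0)\|_{L^t(K)}\le C$, where $t>1$ and $C$ depend only on $K$ and $\Lambda$.
\end{lemma}

\begin{proof}
The assumption gives $\delta\le\xi\le1-\delta$ on $K$, with $\delta=\delta(\Lambda)>0$. Let $I=[k',k'']$ be a band and $b=\pi\xi\one_I$. By \eqref{gap}, a gap $(k_a,k_b)$ contributes the factor $(\kappa^2-d^2)/(\kappa^2-k_b^2)$ to \eqref{xi}. The other bands contribute factors that are bounded on $I$. Hence on $I$
$$
|g(q+i0)|\le\frac{C}{q-k'}\,e^{\tilde b(q)}=\frac{C}{k''-q}\,e^{\tilde b_1(q)},\qquad b_1=b-\pi\one_I .
$$
Each of $b$ and $b_1$ takes its values, including $0$, in an interval of length $\pi(1-\delta)$. Apply Zygmund's theorem to $b$ on the right half of $I$, and to $b_1$ on the left half.
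\end{proof}

If $R_1R_2\asymp1$, then \eqref{jump} and \eqref{prod} give, for $q\in K$,
\begin{equation}\label{comp}
\begin{gathered}
|\psi(x,q+i0)|^2\asymp R_1P,\qquad |\psi(x,-q+i0)|^2\asymp R_2P,\\
|\psi(x,q+i0)\psi(x,-q-i0)|\asymp P .
\end{gathered}
\end{equation}
Also $\int_\Sigma\phi^2/|r|\,dq\asymp\int_KP\,dq$ for fixed $x$.

\begin{proof}[Proof of Theorem \ref{wp}]
\textit{Uniqueness.} Fix $x$. The difference of two solutions has a Cauchy integral $f(\kappa)=f_1/\kappa+O(\kappa^{-2})$ with real $f_1$. The function $e^{\kappa x}f$ satisfies \eqref{jump}, and the corresponding $P$ is integrable.

By \eqref{comp}, Lemma \ref{cauchy} applies to $f(\kappa)f(-\kappa)$ and gives
$$
f(\kappa)f(-\kappa)=\frac2\pi\int_K\frac{qP}{\kappa^2-q^2}\,dq .
$$
At infinity this yields $-f_1^2=\frac2\pi\int_K qP\,dq$. Hence $P=0$, and so $f=0$.

\smallskip
\textit{Existence.} Let $K_n=\{q\in K:R_1(q),R_2(q)\le n\}$. Put $R_j^{(n)}=R_j$ on $K_n$ and $R_j^{(n)}=1$ on $K\setminus K_n$. Let $\phi_n,\psi_n,P_n,u_n$ be given by Proposition \ref{bdd}.

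Fix $x$. The constants in \eqref{comp} do not depend on $n$. So Lemma \ref{higher}, applied to $u_n(x+\cdot)$, shows that $P_n$ is bounded in $L^t(K)$ for some $t>1$. Choose $s<1$ such that $2/p:=1/s+1/t<2$. Since $R_j^{(n)}\le R_j+1$, \eqref{comp} and H\"older's inequality show that $\phi_n(x,\cdot)$ is bounded in $L^p(\Sigma)$.

Let $\phi$ be a weak limit point. The Hilbert transform is bounded on $L^p$. On $\pm K_m$ the equations coincide with \eqref{dzz} for all $n\ge m$. Hence $\phi$ solves \eqref{dzz}. By weak lower semicontinuity, the integrals of $\phi^2/|r|$ over $\pm K_m$ are bounded uniformly in $m$. Uniqueness now shows that the whole sequence converges weakly. Thus $\psi_n(x,\kappa)\to\psi(x,\kappa)$ for all $x$ and all $\kappa\notin\Sigma$.

Along a subsequence, $u_n\to u\in\cB(K)$ locally uniformly. By \eqref{two}, the Cauchy data of $\psi_n$ converge along it. So $\psi$ solves the Schr\"odinger equation with potential $u$, and $u$ is primitive. By \eqref{rhoR}, $\operatorname{ess\,sup}\rho<1$. In particular, the spectrum is all of $E$.

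\smallskip
\textit{The range.} Let $u\in\cB(K)$ and $\operatorname{ess\,sup}\rho<1$. Repeat the construction of Subsection \ref{inv}, but now take $\beta\equiv\beta_0$ with $|\beta|\le\pi/4$. Then $F$ has bounded argument, so $\chi(x,\cdot)$ is admissible. Relation \eqref{jump} holds as before. So do \eqref{prod}--\eqref{im2} and \eqref{rhoR}, which shows that $R_1R_2\asymp1$.

Apply \eqref{comp} at $x=0$ to $\psi$, and its analogue to $\psi'$. This gives
$$
R_1\asymp\left|\frac{(FY)(q+i0)}{(FY)(-q+i0)}\right|\asymp e^{2\tilde\beta(q)}\left|\frac{Y(q+i0)}{Y(-q+i0)}\right| .
$$
By Zygmund's theorem and Proposition \ref{bal}(c), $R_1^{\pm1}\in L^s(K)$ for all $s<1$. Hence $(R_1,R_2)\in\cD$.

Finally, $\psi(x,\kappa)\psi(x,-\kappa)=g_x(\kappa)$. By \eqref{comp} and Lemma \ref{higher}, $P\in L^t(K)$ for some $t>1$. As above, the boundary values of $\chi(x,\cdot)$ then lie in $L^p(\Sigma)$ for some $p>1$. By Lemma \ref{cauchy}, $\phi=-\Im\chi$ solves \eqref{dzz}, and $\int\phi^2/|r|<\infty$. So it is the solution whose uniqueness we proved.
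\end{proof}

\subsection{Two examples}

Let $K=[k_1,k_2]$. Take a measure $\sigma$ supported on $\Sigma$ with $\int(k_2^2-q^2)^{-1}d\sigma<1$. The right-hand side of \eqref{invg} is positive for all real $\kappa\notin\Sigma$. Therefore the potential defined by \eqref{mar} belongs to $\cB(K)$.

\begin{proof}[Proof of Theorem \ref{ex}]
(i) Let $\{q_n\}$ be distinct points dense in $(-k_2,-k_1)$. For small $\varepsilon>0$ take
$$
d\sigma=\varepsilon(k_2-q)\one_K\,dq+\varepsilon\sum_{n\ge1}2^{-n}(k_2-|q_n|)\,\delta_{q_n}.
$$
The function $M$ is continuous up to $(k_1,k_2)$ from above, with positive imaginary part. So in \eqref{AB} the modulus $|f_1|$ stays locally away from $1$ there, and the trace of the Weyl matrix is locally bounded. The same is true on the positive imaginary axis. Thus there is no singular spectrum in the interior of $E$, and the spectrum equals $E$.

The points $-k_j^2$ are not eigenvalues, since $\sigma(\{k_j\})=0$ and $\int(q-k_j)^{-2}d\sigma=\infty$. Nor is $0$, since the trace is $O(1/\kappa)$ at the origin. So the spectrum is purely a.c.

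Suppose that $u$ is primitive. We have $\Im M(-q+i0)=0$ a.e.\ on $K$. By \eqref{im2} and \eqref{nz}, $R_2=0$ a.e. Hence $\phi(x,\cdot)=0$ on $-K$, and $\psi(x,\cdot)$ is holomorphic near $-K$ for every $x$. By Lemma \ref{weyl} and \eqref{two}, $M$ is meromorphic near $-K$. This contradicts the choice of $\sigma$.

\smallskip
(ii) Fix $q_0\in(k_1,k_2)$, and for small $\varepsilon>0$ take
$$
d\sigma=\varepsilon(k_2-|q|)\one_\Sigma\,dq+\varepsilon(\delta_{q_0}+\delta_{-q_0}).
$$
Condition (sp) holds. Both half-line Dirichlet problems have the eigenvalue $-q_0^2$. So $H$ has a real eigenfunction $\varphi$ at this energy, with $\varphi(0)=0$. By Remark \ref{l2}, $u$ has no representation with densities in $L^2$.

Let $\psi,R_1,R_2$ be constructed as in Subsection \ref{inv}. We use the double commutation method \cite{GT}. Put $\tau(x)=1+\int_{-\infty}^x\varphi^2$ and
$$
\hat u=u-2(\log\tau)'',\qquad
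\hat\psi=\psi-\frac{\varphi}{\tau}\,\frac{[\psi,\varphi]}{\kappa^2-q_0^2}.
$$
Then $\hat u$ is bounded, $\hat u\ne u$, and $\hat\psi''=(\hat u+\kappa^2)\hat\psi$. The coefficients in the formula for $\hat\psi$ are real and even in $\kappa$. So $\hat\psi$ satisfies \eqref{jump} with the same $R_1,R_2$. The function $e^{-\kappa x}\hat\psi$ is admissible and equals $1$ at infinity.

It remains to check integrability. We have
$$
\frac{[\psi,\varphi](x)}{\kappa^2-q_0^2}=-\varphi'(0)\frac{\psi(0,\kappa)}{\kappa^2-q_0^2}+\int_0^x\varphi\,\psi .
$$
On $\Sigma$ we have $|M+i|\ge c/|\kappa^2-q_0^2|$, because of the two point masses. Since $\psi(0,\cdot)=FY/(M+i)$, the boundary values of $\hat\psi$ are bounded by $C_x|FY|$. This belongs to $L^p(\Sigma)$ by \eqref{bound}. Lemma \ref{cauchy} shows that $\hat u$ is primitive with the dressing functions $R_1,R_2$.
\end{proof}

\end{document}
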